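\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fpsl}{\mathfrak{psl}}
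\newcommand{\bC}{\mathbb C}
\newcommand{\bK}{\mathbb K}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\vac}{\mathbf 1}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\pagestyle{plain}

\title{Triality of $\cW$-algebras from minimal modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the triality theorem of Creutzig and Linshaw, conjectured by Gaiotto and Rap\v{c}\'ak, which identifies three affine cosets of hook-type $\cW$-algebras and $\cW$-superalgebras of type $A$. We show that the correlation functions of the fields of weights $2$ and $3$ are determined by the central charge and the lowest weight of one sufficiently small module. Each coset comes with such modules, and triality follows by comparing their weights. The universal $\cW_\infty$-algebra, minimal strong generating sets of the cosets, and representation theory at admissible levels are not used. All computations are done by hand.
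\end{abstract}

\maketitle

\section{Introduction}

Quantum Hamiltonian reduction attaches a vertex superalgebra $\cW^k(\fg,f)$ to a simple Lie superalgebra $\fg$ with an invariant form, an even nilpotent element $f$, and a level $k$. Algebras built from quite different data can have isomorphic affine cosets. In type $A$, Gaiotto and Rap\v{c}\'ak \cite{GRI} predicted a family of such isomorphisms, called triality and indexed by three labels. Creutzig and Linshaw \cite{CLII} proved the prediction when one label is zero. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Main Theorem}
We work over the field $\bK=\bC(\psi)$. For $n\geq1$ and $m\geq0$, let
\[
\cW^\psi(n,m)=\cW^{\psi-n-m}(\fsl_{n+m},f),\qquad
\cV^\psi(n,m)=\cW^{\psi-n+m}(\fsl_{n|m},f).
\]
Here $f$ is principal in the subalgebra $\fsl_n$, levels refer to the (super)trace form, and $\fsl_{n|n}$ is to be replaced by $\fpsl_{n|n}$. In particular, $\cV^\psi(1,1)$ is the symplectic fermion algebra $\cA(1)$. For $n=0$, let
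\[
\cW^\psi(0,m)=V^{\psi-m}(\fsl_m)\otimes\cS(m),\qquad
\cV^\psi(0,m)=V^{-\psi-m}(\fsl_m)\otimes\cE(m),
\]
where $\cS(m)$ and $\cE(m)$ are the $\beta\gamma$- and $bc$-systems of rank $m$. A vertex algebra attached to the zero Lie algebra is understood to be $\bK$.

Each of these algebras carries an action of $\GL_m$. It also has an affine subalgebra of type $\fgl_m$, embedded diagonally if $n=0$. The exception is $\cV^\psi(m,m)$, where the affine subalgebra has type $\fsl_m$. Let $\cC^\psi(n,m)\subseteq\cW^\psi(n,m)$ and $\cD^\psi(n,m)\subseteq\cV^\psi(n,m)$ consist of the $\GL_m$-invariant vectors that commute with the affine subalgebra. Apart from the exception, the invariance is automatic.

\begin{thm}[{\cite[Thm. 1.1]{CLII}}]\label{thm:main}
For all integers $n\geq m\geq0$, there are isomorphisms of vertex algebras over $\bK$
\[
\cD^\psi(n,m)\cong\cC^{\psi^{-1}}(n-m,m)\cong\cD^{\psi'}(m,n),
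\qquad \frac1\psi+\frac1{\psi'}=1 .
\]
\end{thm}

These are isomorphisms of one-parameter vertex algebras in the sense of \cite{CLII}. Only countably many denominators occur in them, so they specialize to generic complex values of $\psi$. The case $m=0$ consists of Feigin--Frenkel duality \cite{FF} and the coset realization of principal $\cW$-algebras \cite{ACL} in type $A$. Neither is assumed here.

\subsection{Outline of proof}
Call a module \emph{minimal} if its character is bounded by $q^h(1+q+2q^2)$ in the first three levels. There are three steps.
\begin{enumerate}
\item We show that the central charge $c$ and the weight $h$ of a minimal module determine all correlation functions of the Virasoro field $L$ and a weight $3$ field $W$. The tool is the sequence of vectors $U_d$ representing the action of zero modes on the top of the module. The fields $L$ and $W$ act on the $U_d$ by formulas involving only $c$ and $h$.
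\item Using the same vectors, we give a criterion for $L$ and $W$ to generate the algebra.
\item We exhibit two minimal modules for the cosets. One comes from the generators of weight $\frac{n+1}2$ of the $\cW$-algebra and satisfies the criterion. The other comes from the Weyl module of the standard representation. For $m\geq1$, the middle algebra in Theorem \ref{thm:main} shares one of its two weights with the left-hand algebra and the other with the right-hand algebra.
\end{enumerate}
Steps (1) and (2) are in Section \ref{sec:minimal}, which does not depend on Section \ref{sec:W}. Step (3) is in Section \ref{sec:cosets}. We quote the basic structure and character theorems for quantum Hamiltonian reduction, and the standard facts in Section \ref{sec:VA}. The single case $n=m=1$ does not involve $\psi$ and is the classical bosonization of the $\beta\gamma$-system \cite{Wa}.

\subsection{Relation to earlier work}
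The only previous proof of the full theorem known to us is the one in \cite{CLII}; see \cite[\S2]{CKLSS} for a recent account. It realizes each coset as a quotient of Linshaw's universal algebra $\cW(c,\lambda)$ \cite{L}. Besides the construction of that algebra, it requires minimal strong generating sets, obtained from the second fundamental theorem of invariant theory and its quantum corrections, a computation of $\lambda$, and the singular vectors of principal $\cW$-algebras at admissible levels. These four ingredients are absent here. They also yield the truncation curves and strong generating types of the cosets, which are separate results of \cite{CLII} that we do not reprove. Free field proofs are known for $m=0$ \cite{FF,ACL} and for the first isomorphism when $m=1$ \cite{CGN}.

Several ideas below are borrowed. Minimal modules, and the observation that their null vectors fix the structure constant of $\cW_\infty$ and so explain its triality, are due to Gaberdiel and Gopakumar \cite{GG}. Our equations \eqref{eq:linear} are their relations at levels one and two, and correspond to the first three Jacobi identities in \cite[\S6]{CLII}. Eliminating modes of $W$ by null vectors is a standard method in conformal field theory, see for example \cite{BW}, and the vectors $U_d$ are analogous to the Miura generators studied in \cite{P,GRII}. The two kinds of modules appear in \cite{GRI}; see also \cite[\S2.2]{CKLSS}. The study of cosets by invariant theory at large level comes from \cite{CLI}. Proposition \ref{prop:limit} and Corollary \ref{cor:simple} are versions of results in \cite[\S3]{CLII}, building on \cite{DSK}, and we give direct proofs. What we add is Theorem \ref{thm:minimal}, and the observation that applying it to both kinds of modules proves triality with no universal algebra.

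\section{Vertex algebras}\label{sec:VA}

Every vertex superalgebra $\cA$ below has a Virasoro element and finite-dimensional weight spaces $\cA[d]$, $d\in\frac12\bZ_{\geq0}$, with $\cA[0]=\bK\vac$. Our examples are defined over $\mathbb Q(\psi)$, so results stated over $\bC$ apply to them by taking $\psi$ real and transcendental. We write $Y(u,z)=u(z)=\sum_r u_{(r)}z^{-r-1}$, and $u_p=u_{(p+d-1)}$ for $u\in\cA[d]$. For even $u$ and $r\in\bZ$, we have on any module
\begin{align}
[u_{(r)},Y(v,z)]&=\sum_{i\geq0}\binom ri z^{r-i}\,Y(u_{(i)}v,z),\label{eq:comm}\\
Y(u_{(r)}v,z)&=\sum_{i\geq0}\binom ri\Big((-z)^i u_{(r-i)}Y(v,z)-(-z)^{r-i}Y(v,z)u_{(i)}\Big).\label{eq:iter}
\end{align}

\subsection{Invariant forms}
If $L_1\cA[1]=0$, then $\cA$ has a unique invariant bilinear form with $(\vac,\vac)=1$. This is due to Li \cite{Li}. For superalgebras with half-integral weights, see \cite[\S4]{KMP}, whose Hermitian form becomes bilinear after composing with complex conjugation. Distinct weight spaces are orthogonal, the radical is a proper ideal, and automorphisms fixing $L$ preserve the form. For even $u$ of integral weight, invariance reads
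\begin{equation}\label{eq:inv}
(v,Y(u,z)v')=\big(Y(e^{zL_1}(-z^{-2})^{L_0}u,z^{-1})v,v'\big).
\end{equation}
Thus if $u\in\cA[d]$ and $L_1u=0$, the adjoint of $u_p$ is $(-1)^du_{-p}$.

\subsection{Correlation functions}
Let $\cA$ be even and $\bZ$-graded. Then the form is symmetric, and \eqref{eq:inv} also defines the contragredient $M'$ of a module $M$. The series $(\vac,u^1(z_1)\cdots u^r(z_r)\vac)$ is the expansion of a rational function $\langle u^1(z_1)\cdots u^r(z_r)\rangle$, which does not depend on the order of the fields \cite{FHL}. For $u$ of positive weight, we have the Ward identity
\begin{equation}\label{eq:ward}
\langle u(y)u^1(z_1)\cdots u^r(z_r)\rangle
=\sum_{i=1}^r\sum_{p\geq0}\frac{\langle u^1(z_1)\cdots(u_{(p)}u^i)(z_i)\cdots u^r(z_r)\rangle}{(y-z_i)^{p+1}} .
\end{equation}

\subsection{Affine vertex algebras}
Let $\fa$ be $\fsl_m$ or $\fgl_m$. Fix a level which is not rational on $\fsl_m$ and is nonzero on the center. Let $\cN$ be a graded $\widehat\fa$-module, bounded below, whose graded pieces are finite-dimensional semisimple $\fa$-modules. Write $\cN^0$ for the subspace killed by $t\fa[t]$. Then $\cN$ is a direct sum of irreducible Weyl modules (see \cite{KL}), so
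\begin{equation}\label{eq:KL}
\cN\cong U(t^{-1}\fa[t^{-1}])\otimes\cN^0 .
\end{equation}
For $\fsl_m$, the reason is that the Sugawara weights of two finite-dimensional irreducible representations never differ by a nonzero integer. For the center, this is the usual decomposition into Fock modules.

\section{$\cW$-algebras}\label{sec:W}

\subsection{Hook-type $\cW$-algebras}\label{sec:hook}
Let $\cW$ be $\cW^\psi(n,m)$ or $\cV^\psi(n,m)$, with $n+m\geq2$ and $\cW\neq\cV^\psi(1,1)$. Put $\mu=m$ in the first case and $\mu=-m$ in the second, and set
\[
N=n+\mu,\qquad k=\psi-N,\qquad s=n\psi-N .
\]
Let $\fa=\fgl_m$ if $nN\neq0$, and $\fa=\fsl_m$ otherwise. For $n\geq1$, let $\fg$ be the Lie superalgebra being reduced. Grade it by the element $x$ of a principal $\fsl_2$-triple in $\fsl_n$ with $[x,f]=-f$, where $x=f=0$ if $n=1$. Then
\[
\fg=\fa\oplus\fsl_n\oplus\Hom(\bC^n,\bC^m)\oplus\Hom(\bC^m,\bC^n).
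\]
The following facts are \cite[Thms. 2.1 and 4.1]{KW} and \cite[Thm. 2.2]{KRW} applied to this decomposition. For $n=0$ they are immediate from the definitions.

\begin{enumerate}
\item[(W1)] $\cW$ is freely generated by currents $I^a$ for $a$ in a basis of $\fa$, even $\GL_m$-invariant fields $\omega^j$ of weight $j$ for $2\leq j\leq n$, and fields $P^{\pm,1},\dots,P^{\pm,m}$ of weight $\frac{n+1}2$. The $P^{+,i}$ span $\bC^m$ and the $P^{-,i}$ span its dual. They are even if $\mu>0$ and odd if $\mu<0$. All vectors of weight one are primary.
\item[(W2)] The affine subalgebra has level form $(k+n-1)\str(ab)-\frac kN\str(a)\str(b)$, where $\str=\frac\mu m\operatorname{tr}$ and the last term is omitted if $N=0$. So the shifted level of $\fsl_m$ is $\frac\mu m(\psi-1)$. If $N\neq0$, the current $J$ of the identity matrix has $J_{(1)}J=\mu s/N$.
\item[(W3)] The central charges of $\cW$ and of its affine subalgebra are, respectively,
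\begin{gather*}
\frac{k(N^2-1)}\psi-k(n^3-n)-n(n-1)(n^2-n-1)-\mu(n-1)(n^2-2n-1),\\
\mu^2-\frac{\mu^3-\mu}{\psi-1},
\end{gather*}
except that both are smaller by $1$ if $N=0$.
\end{enumerate}
Note that for $n=0$, the current $J$ is quadratic in the $P^{\pm,i}$ and does not belong to $\fa$.

\subsection{The quasi-classical limit}
Let $\hbar=1/k$, and let $R\subseteq\bK$ be the ring of functions regular at $\hbar=0$.

\begin{prop}\label{prop:limit}
There is a graded, $\GL_m$-stable vertex $R$-subalgebra $\cW_R\subseteq\cW$, whose weight spaces are lattices in those of $\cW$, with the following properties.
\begin{enumerate}
\item $\overline\cW=\cW_R/\hbar\cW_R$ is a free supercommutative differential algebra on generators of the types listed in {\rm(W1)}. Those indexed by $\fa$ are the images $E^a$ of $\hbar I^a$.
\item Let $\{\cdot\,{}_\lambda\,\cdot\}$ be the Poisson bracket induced by $\hbar^{-1}[\cdot\,{}_\lambda\,\cdot]$. For generators $X,X'$, write the constant term of $\{X{}_\lambda X'\}$ as $B(X,X')\lambda^{\wt X+\wt X'-1}$. Then $B$ is nondegenerate, and so is its restriction to $\fa$.
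\end{enumerate}
\end{prop}

\begin{proof}
For $n=0$, take the $R$-subalgebra generated by $\hbar P^{+,i}$, $P^{-,i}$, and $\hbar$ times the currents of the first tensor factor. The latter differ from the $\hbar I^a$ by quadratic terms in the other generators, and both claims follow.

Let $n\geq1$. We reduce with respect to $kf$, which is conjugate to $f$ by a diagonal matrix in $\GL_n(\bK)$. By \cite[\S\S2, 4]{KW}, $\cW$ is the kernel of a differential $d$ on the ghost number zero part of a vertex superalgebra $C$. This algebra is freely generated by currents $J^a$ ($a\in\fg_{\leq0}$), neutral fields $\Phi^a$ ($a\in\fg_{1/2}$), and fields $\varphi^a$ ($a\in\fg_{<0}$) of ghost number one. Putting $\varphi^a=0$ for $a\in\fg_{\geq0}$, we have
\begin{align*}
[J^a{}_\lambda J^b]&=J^{[a,b]}+\lambda\big(k(a|b)+\kappa(a,b)\big),&
[\Phi^a{}_\lambda\Phi^b]&=k(f|[a,b]),\\
dJ^a&=k\varphi^{[f,a]}+k\,\partial\varphi^a+\cdots,&
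d\Phi^a&=\pm k\varphi^{[f,a]} .
\end{align*}
The dots stand for a linear combination of terms $\partial\varphi$, ${:}\varphi J{:}$ and ${:}\varphi\Phi{:}$. The brackets $[J{}_\lambda\varphi]$ are linear in $\varphi$, and the remaining brackets vanish. The form $\kappa$ and all unwritten coefficients are independent of $k$. Finally, $I^a-J^a$ is $k^{-1}$ times a quadratic expression in $\Phi$.

Set $j^a=\hbar J^a$ for $a\in\fg_{\leq0}$ and $j^a=\pm\hbar\Phi^a$ for $a\in\fg_{1/2}$. Let $C_R$ be the $R$-span of the normally ordered monomials in the $j^a$, the $\varphi^a$, and their derivatives. It is a $d$-stable subalgebra, and $C_R/\hbar C_R$ is free supercommutative. Put $\cW_R=\cW\cap C_R$, so that $\overline\cW$ embeds in the kernel of $d$ on $C_R/\hbar C_R$. There $d$ is the sum of a derivation that raises polynomial degree and the derivation
\[
d_1j^a=\varphi^{[f,a]}+\partial\varphi^a .
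\]
Decompose $\fg$ into irreducible $\fsl_2$-modules, each of one parity. Each summand meets $\fg_0\oplus\fg_{1/2}$ in a line $\bC a$. Put $a_i=(\operatorname{ad}f)^ia$, and let $a_r$ be the last nonzero term. An element $\sum_ip_i(\partial)j^{a_i}$ is killed by $d_1$ exactly when $p_{i-1}=-\partial p_i$ for $1\leq i\leq r$, that is, when it is a $\bC[\partial]$-multiple of
\[
X^a=\sum_{i=0}^r(-\partial)^{r-i}j^{a_i} .
\]
As $d_1$ is induced by a linear map, its kernel in ghost number zero is the free differential algebra on the $X^a$. This kernel contains the term of lowest polynomial degree of every element of $\overline\cW$. By (W1), it has the same character as $\overline\cW$. Hence each $X^a$ is the lowest term of an element of $\overline\cW$, and these elements generate $\overline\cW$ freely. We can choose them $\GL_m$-equivariantly, taking $E^a$ for $a\in\fa$. This proves (1).

The constant term of a Poisson bracket depends only on the linear parts of its arguments, and only the term $i=0$ of $X^a$ contributes. So up to signs of rows and columns, $B$ is the direct sum of the forms $(a|b)$ on $\fg_0$ and $(f|[a,b])$ on $\fg_{1/2}$. These are nondegenerate, as is $(a|b)$ on $\fa$.
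\end{proof}

\subsection{Simplicity}

\begin{cor}\label{cor:simple}
The invariant form on $\cW$ is nondegenerate.
\end{cor}

\begin{proof}
Suppose that its radical $\cI$ is nonzero. The image $\overline\cI$ of $\cI\cap\cW_R$ in $\overline\cW$ is nonzero, lies in positive weights, and is stable under the derivations $\{X_{(i)}\,\cdot\,\}$ for all generators $X$ and $i\geq0$. Regard its elements as polynomials in the generators and their derivatives, and choose a nonzero one whose lowest term has the least possible degree $r\geq1$. Since $B$ is nondegenerate, the degree $-1$ parts of these derivations span all partial derivatives. One of them therefore produces an element of $\overline\cI$ with lowest term of degree $r-1$, a contradiction.
\end{proof}

\subsection{Modules and characters}\label{sec:M}
Suppose that $\mu\geq0$ or $n=0$. We define a $\cW$-module $\cM$ as follows. For $n\geq1$, it is the reduction of the Weyl module of $\widehat{\fsl}_{n+m}$ with top $\bC^{n+m}$. For $n=0$, it is obtained from $\cW$ by replacing the affine tensor factor with its Weyl module with top $\bC^m$. As graded $\fa$-modules,
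\begin{equation}\label{eq:charM}
\cM\cong\bC^{n+m}\otimes\cW,\qquad\text{where $\bC^{n+m}$ is graded by }\ \frac{N^2-1}{2N\psi}-x .
\end{equation}
For $n=0$ this is clear, with $x=0$. For $n\geq1$ it is the Euler--Poincar\'e character formula \cite[\S3]{KRW}, \cite[\S6]{KW}, since the reduction of a Weyl module is concentrated in degree zero \cite[Thm. 6.2]{KW}, \cite{A}.

We let $\GL_m$ act on $\cM$ so that in \eqref{eq:charM} it acts on $\bC^{n+m}=\bC^n\oplus\bC^m$ through the second summand. For $n\geq1$, this integrates the action of $\fa$ twisted by the character $\operatorname{tr}/N$.

\section{Minimal modules}\label{sec:minimal}

In this section $V$ is an even, $\bZ$-graded vertex algebra with Virasoro element $L$ of central charge $c\neq0$. We assume that
\begin{equation}\label{eq:hyp}
V[1]=0,\qquad V[2]=\bK L,\qquad\dim V[3]\geq2,
\end{equation}
and that the invariant form on $V$ is nondegenerate. Fix a nonzero $W\in V[3]$ with $L_1W=0$. It is primary because $V[1]=0$, so $[L_p,W_r]=(2p-r)W_{p+r}$. Let $A$ be the subalgebra generated by $L$ and $W$. Its orthogonal complement $A^\perp$ is an $A$-submodule of $V$, so $\overline A=A/(A\cap A^\perp)$ is a vertex algebra.

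\begin{defn}
Let $M=\bigoplus_{l\in\bZ_{\geq0}}M_l$ be a $V$-module, where $M_l$ is finite-dimensional and $L_0$ acts on it by $h+l$. We call $M$ \emph{minimal of weight $h$} if
\[
M_0=\bK\chi\neq0,\qquad\dim M_1\leq1,\qquad\dim M_2\leq2 .
\]
We call it \emph{strongly cyclic} if it is spanned by the vectors $v_{(-1)}L_{-1}^r\chi$ with $v\in V$ and $r\geq0$. The pair $(c,h)$ is \emph{regular} if
\[
h\,(c+2h)\,\big(16h^2+2(c-5)h+c\big)\neq0
\qquad\text{and}\qquad
\tau:=\frac{2h(c+2)}{c+2h}\notin\bZ .
\]
\end{defn}

\begin{thm}\label{thm:minimal}
Let $M$ be a minimal $V$-module of weight $h$, with $(c,h)$ regular.
\begin{enumerate}
\item The conformal vertex algebra $\overline A$ is determined up to isomorphism by $(c,h)$.
\item If $M$ and $M'$ are strongly cyclic, then $V=A=\overline A$.
\end{enumerate}
\end{thm}

\subsection{The vectors $U_d$}
Let $\chi^*\in M'_0$ be dual to $\chi$, and write $\langle O\rangle_M=\chi^*(O\chi)$ for an operator $O$. Define a functional $\theta$ on $V$ and vectors $U_d\in V[d]$ by
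\[
\theta(v)=\langle Y(v,1)\rangle_M=(U_d,v),\qquad v\in V[d].
\]
Thus $U_0=\vac$, $U_1=0$ and $U_2=\frac{2h}cL$, and we put $U_d=0$ for $d<0$. If $X$ is primary of weight $j\geq3$, then $X_{2-j}L=-[L_{-2},X_{2-j}]\vac=jX$, so
\begin{equation}\label{eq:XU}
X_{2-j}U_2=\frac{2hj}c\,X .
\end{equation}

\begin{lemma}\label{lem:U}
After rescaling $W$, we have
\begin{align}
L_pU_d&=(-1)^p\big(d-p+(p-1)h\big)U_{d-p}\qquad(p\geq1),\label{eq:U1}\\
W_{-1}U_{d-1}&=-d(d-\tau)\,U_d+\sum_{p\geq1}*\,L_{-p}U_{d-p},\label{eq:U2}\\
W_{-2}U_{d-2}&=*\,U_d+*\,L_{-1}^2U_{d-2}+\sum_{p\geq1}*\,L_{-p}U_{d-p},\label{eq:U3}
\end{align}
where each $*$ is a scalar depending only on $c,h,d,p$. In particular, $U_d\in A$ for all $d$.
\end{lemma}

\begin{proof}
Let $v\in V[d]$ and write $Y=Y(v,1)$. By \eqref{eq:comm}, $[L_p,Y]=Y(D_pv,1)$, where $D_p=\sum_{i\geq0}\binom{p+1}iL_{i-1}$. Taking $p=0$ gives $\theta(L_{-1}v)=-d\,\theta(v)$. Since $L_p\chi=0$ and $\chi^*\circ L_{-p}=0$ for $p>0$, it follows that
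\begin{equation}\label{eq:vir}
\begin{aligned}
\langle YL_{-1}\rangle_M&=d\,\theta(v),&
\langle YL_{-1}^2\rangle_M&=d(d+1)\theta(v),\\
\langle L_1Y\rangle_M&=d\,\theta(v)+\theta(L_1v),\quad&
\langle YL_{-2}\rangle_M&=2d\,\theta(v)+\sum_{p\geq1}(-1)^p\theta(L_pv).
\end{aligned}
\end{equation}
Likewise $\langle L_2Y\rangle_M=\theta(D_2v)$ and $\langle L_1^2Y\rangle_M=\theta(D_1^2v)$ are combinations of $\theta(v)$, $\theta(L_1v)$, $\theta(L_2v)$ and $\theta(L_1^2v)$, with coefficients depending only on $d$. For $p\geq1$, \eqref{eq:iter} gives
\[
\theta(L_{-p}v)=(-1)^p\big\langle Y\,(L_{-1}+(p-1)L_0)\big\rangle_M=(-1)^p\big(d+(p-1)h\big)\theta(v).
\]
Taking adjoints proves \eqref{eq:U1}.

The Virasoro Gram determinants at levels one and two are $2h$ and $2h(16h^2+2(c-5)h+c)$. They are nonzero, so by minimality $\{L_{-1}\chi\}$ and $\{L_{-2}\chi,L_{-1}^2\chi\}$ are bases of $M_1$ and $M_2$. Write
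\[
W_0\chi=a_0\chi,\qquad W_{-1}\chi=a_1L_{-1}\chi,\qquad W_{-2}\chi=(a_2L_{-2}+a_3L_{-1}^2)\chi .
\]
Applying $L_1$ and $L_2$ gives
\begin{equation}\label{eq:linear}
2ha_1=3a_0,\qquad 3a_2+(4h+2)a_3=4a_1,\qquad\Big(4h+\frac c2\Big)a_2+6ha_3=6a_0 .
\end{equation}
These equations determine $a_1,a_2,a_3$ from $a_0$. The same reasoning applies to $\chi^*$ and leads to the same equations, so
\[
\chi^*\circ W_0=a_0\chi^*,\qquad\chi^*\circ W_1=a_1\,\chi^*\circ L_1,\qquad\chi^*\circ W_2=\chi^*\circ(a_2L_2+a_3L_1^2).
\]
Eliminating $a_0$ and $a_1$ from \eqref{eq:linear} gives $(c+2h)a_2=8h(h-1)a_3$, that is,
\begin{equation}\label{eq:a2}
a_2=2(2h-\tau)a_3 .
\end{equation}

Now apply \eqref{eq:iter} to $W_1=W_{(3)}$ and $W_2=W_{(4)}$. The terms with $W_0$ cancel, leaving
\begin{align}
\theta(W_1v)&=\langle W_1Y-3YW_{-1}+YW_{-2}\rangle_M,\label{eq:W1}\\
\theta(W_2v)&=\langle W_2Y-4W_1Y+4YW_{-1}-YW_{-2}\rangle_M .\label{eq:W2}
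\end{align}
By \eqref{eq:vir}, the first of these equals
\[
d\big((d+1)a_3+2a_2-2a_1\big)\theta(v)+a_1\theta(L_1v)+a_2\sum_{p\geq1}(-1)^p\theta(L_pv).
\]
By \eqref{eq:linear} and \eqref{eq:a2}, the coefficient of $\theta(v)$ is $d\big((d-2h)a_3+\frac12a_2\big)=d(d-\tau)a_3$.

If $a_3=0$, then $a_1=a_2=0$, so $\theta\circ W_1=0$ and $W_{-1}U_2=0$. This contradicts \eqref{eq:XU}. We can therefore rescale $W$ so that $a_3=1$, and then all the $a_i$ depend only on $c$ and $h$. Taking adjoints in \eqref{eq:W1} and \eqref{eq:W2} proves \eqref{eq:U2} and \eqref{eq:U3}. As $\tau\notin\bZ$, the last claim follows from \eqref{eq:U2} by induction.
\end{proof}

\subsection{The uniqueness argument}

\begin{proof}[Proof of Theorem \ref{thm:minimal} (1)]
Normalize $W$ as in Lemma \ref{lem:U}. Call a quantity \emph{universal} if it is the same for all $(V,W,M)$ with the given $(c,h)$. We claim that the functions
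\[
F(d_1,\dots,d_r)=\langle U_{d_1}(z_1)\cdots U_{d_r}(z_r)\rangle
\]
are universal.

First consider a correlation function of Virasoro descendants of $U_{d_1},\dots,U_{d_r}$. It is an iterated residue of $\langle L(y_1)\cdots L(y_t)U_{d_1}(z_1)\cdots U_{d_r}(z_r)\rangle$ times powers of the $y_l-z_i$. The fields $L(y_l)$ can be removed one at a time using \eqref{eq:ward}, \eqref{eq:U1} and the Virasoro operator product. Hence:
\begin{itemize}
\item[$(\dagger)$] Such a correlation function is universal provided that $F(e_1,\dots,e_r)$ is universal whenever $e_i\leq d_i$ for all $i$.
\end{itemize}

We prove the claim by induction on $r$, and for fixed $r$ by induction on $d_1$, with $d_2,\dots,d_r$ arbitrary. The case $r=0$ is trivial, and if $d_1=0$ the first field drops out. Let $d_1>0$. By \eqref{eq:U2}, $U_{d_1}$ is a universal linear combination of $W_{-1}U_{d_1-1}$ and descendants of the $U_e$ with $e<d_1$. The descendants are covered by $(\dagger)$ and induction.

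For the remaining term, note that $W_{-1}-z_1W_{-2}$ and its adjoint kill $\vac$. Commuting this operator through all the fields by \eqref{eq:comm} gives
\begin{multline*}
\big\langle(W_{-1}U_{d_1-1})(z_1)\,U_{d_2}(z_2)\cdots U_{d_r}(z_r)\big\rangle\\
=-\sum_{i=2}^r\big\langle U_{d_1-1}(z_1)\cdots\big(W_{-1}U_{d_i}+(z_i-z_1)W_{-2}U_{d_i}\big)(z_i)\cdots\big\rangle .
\end{multline*}
By \eqref{eq:U2} and \eqref{eq:U3}, the right side is a universal combination of $r$-point functions of descendants, each with first entry $U_{d_1-1}$. These are universal by $(\dagger)$ and induction, which proves the claim.

We have $L=L_{-2}U_0$. By \eqref{eq:XU} and \eqref{eq:U2}, $W=\frac c{6h}W_{-1}U_2$ is also a universal combination of descendants of the $U_d$. So all correlation functions of $L$ and $W$ are universal. Now $A$ is spanned by words in the modes of $L$ and $W$ applied to $\vac$, and the pairing of two such words is a coefficient of one of these functions. Therefore the linear relations among the words in $\overline A$ are universal. For two triples $(V,W,M)$ with the same $(c,h)$, sending each word to the same word is thus a linear bijection between the two algebras $\overline A$. It preserves $\vac$ and intertwines the generating fields, so it is an isomorphism.
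\end{proof}

\subsection{The generation argument}

\begin{proof}[Proof of Theorem \ref{thm:minimal} (2)]
We must show that $A^\perp=0$. Suppose not, and let $X\in A^\perp$ be a nonzero vector of least weight $j$. Then $X$ is primary, $j\geq3$, and $A$ contains $V[d]$ for all $d<j$. By Lemma \ref{lem:U}, $\theta$ vanishes on $A^\perp$.

Let $0\leq l<j$. The space $M_l$ is spanned by vectors $v_{(-1)}L_{-1}^r\chi$ with $\wt v\leq l$, so that $v\in A$. In the expression $\langle Y(X,1)\,v_{(-1)}L_{-1}^r\rangle_M$, move each weight-raising operator to the left, where it is killed by $\chi^*$. By \eqref{eq:comm}, the commutators are fields of vectors in $A^\perp$. So the expression is a value of $\theta$ on $A^\perp$, and it vanishes. Hence $\chi^*\circ X_l=0$ for all $l<j$, the case $l<0$ being trivial. The module $M'$ is also minimal of weight $h$, and the same argument applied to it gives $X_{-l}\chi=0$ for all $l<j$.

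Thus the modes $X_{(i)}$ with $0\leq i\leq2j-2$ kill both $\chi$ and $\chi^*$. Applying \eqref{eq:iter} to $X_{j-2}=X_{(2j-3)}$, we get $\theta(X_{j-2}v)=0$ for all $v\in V$. Taking adjoints gives $X_{2-j}U_2=0$, which contradicts \eqref{eq:XU}.
\end{proof}

\subsection{A parametrization}
Let $s,\epsilon_1,\epsilon_2,\epsilon_3\in\bK$ be nonzero, with $\epsilon_1+\epsilon_2+\epsilon_3=0$. For $\{i,j,l\}=\{1,2,3\}$, put
\begin{equation}\label{eq:ch}
c=\frac{(s-\epsilon_1)(s-\epsilon_2)(s-\epsilon_3)}{\epsilon_1\epsilon_2\epsilon_3},\qquad
h_i=\frac{(s-\epsilon_j)(s-\epsilon_l)}{2s\epsilon_i}=\frac12+\frac s{2\epsilon_i}+\frac{\epsilon_j\epsilon_l}{2s\epsilon_i}.
\end{equation}
Rescaling all four parameters changes nothing. Permuting the $\epsilon_i$ fixes $c$ and permutes the $h_i$.

\begin{lemma}\label{lem:regular}
The pair $(c,h_i)$ is regular if $s/\epsilon_i\notin\bZ$ and $s/\epsilon_j,\ s/\epsilon_l\notin\{1,-1,2\}$.
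\end{lemma}

\begin{proof}
Let $h=h_i$. Using $\epsilon_1+\epsilon_2+\epsilon_3=0$, we find
\[
c+2=\prod_{t=1}^3\frac{s+\epsilon_t}{\epsilon_t},\qquad
h-1=\frac{(s+\epsilon_j)(s+\epsilon_l)}{2s\epsilon_i},\qquad
c+2h=\frac{(s^2-\epsilon_j^2)(s^2-\epsilon_l^2)}{s\,\epsilon_1\epsilon_2\epsilon_3}.
\]
Hence $\tau=1+s/\epsilon_i$, and
\[
16h^2+2(c-5)h+c=(2h+1)(c+2h)+12h(h-1)=(c+2h)\frac{(s-2\epsilon_j)(s-2\epsilon_l)}{s\epsilon_i}.\qedhere
\]
\end{proof}

\section{The structure of $\cC^\psi(n,m)$ and $\cD^\psi(n,m)$}\label{sec:cosets}

Let $\cW$ be as in Section \ref{sec:hook}, and let $V$ be its coset $\cC^\psi(n,m)$ or $\cD^\psi(n,m)$. The Virasoro element $L$ of $V$ is that of $\cW$ minus the Sugawara element of the affine subalgebra. Define $c$ and $h_i$ by \eqref{eq:ch}, with
\begin{equation}\label{eq:eps}
(\epsilon_1,\epsilon_2,\epsilon_3)=(1,-\psi,\psi-1),\qquad s=n\psi-N=n\epsilon_3-\mu\epsilon_1 .
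\end{equation}
Since $n+m\geq2$, we have $s\notin\{0,\epsilon_1,\epsilon_2,\epsilon_3\}$, so $c$ and the $h_i$ are nonzero.

\begin{thm}\label{thm:cosets}\leavevmode
\begin{enumerate}
\item $V$ is even and $\bZ$-graded, has central charge $c$, and has a nondegenerate invariant form. It satisfies \eqref{eq:hyp} unless $(n,\mu)$ is $(2,0)$ or $(0,-2)$.
\item If $m\geq1$, then $V$ has a minimal module of weight $h_3$, and both this module and its contragredient are strongly cyclic.
\item If $\mu\geq0$ or $n=0$, then $V$ has a minimal module of weight $h_2$.
\end{enumerate}
\end{thm}

We first define the modules. In the notation of \eqref{eq:KL} and Section \ref{sec:M}, let
\begin{gather*}
\widetilde V=(\cW^0)^{\GL_m},\qquad\widetilde M^{\rm st}=(\cM^0)^{\GL_m},\\
\widetilde M^+=\Hom_{\GL_m}(\bC^m,\cW^0),\qquad\widetilde M^-=\Hom_{\GL_m}((\bC^m)^*,\cW^0).
\end{gather*}
For $n\geq1$ we have $\widetilde V=V$, and we drop the tildes. For $n=0$, the current $J$ generates a Heisenberg algebra $\cH$, and $\widetilde V=\cH\otimes V$. Each $\widetilde M$ is then $\pi\otimes M$, for a Fock module $\pi$ and a $V$-module $M$. This defines $M^\pm$ and $M^{\rm st}$.

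\subsection{Reduction to invariant theory}
Let $\fe\subseteq\overline\cW$ be the ideal generated by all $\partial^rE^a$. Then $\cF=\overline\cW/\fe$ is the free supercommutative algebra on the $\partial^r\omega^j$ and $\partial^rP^{\pm,i}$. Comparing characters in (W1), \eqref{eq:KL} and \eqref{eq:charM} gives isomorphisms of graded $\GL_m$-modules
\begin{equation}\label{eq:prim}
\cW^0\cong\bK\otimes\cF,\qquad\cM^0\cong\bK\otimes\bC^{n+m}\otimes\cF .
\end{equation}
Weyl's first fundamental theorem \cite{We} says that the invariant tensors of $\GL_m$ are spanned by complete contractions. So for either parity of $P^{\pm,i}$, the algebra $S=\cF^{\GL_m}$ is generated by the $\partial^r\omega^j$ and the even elements
\[
\nu_{r,t}=\sum_{i=1}^m\partial^rP^{+,i}\,\partial^tP^{-,i},\qquad\wt\nu_{r,t}=n+1+r+t .
\]
For the same reason, $\Hom_{\GL_m}(\bC^m,\cF)$ is generated over $S$ by the $\partial^rP^+$, and $\Hom_{\GL_m}((\bC^m)^*,\cF)$ by the $\partial^rP^-$.

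\begin{lemma}\label{lem:cyclic}
For $m\geq1$, the modules $M^\pm$ are strongly cyclic.
\end{lemma}

\begin{proof}
Let $\cW^0_R=\cW^0\cap\cW_R$. Then $\cW^0_R/\hbar\cW^0_R$ embeds in $\overline\cW$, and its image is killed by the derivations $\{E^a{}_{(i)}\,\cdot\,\}$ with $i\geq1$. These induce maps $\fe^r/\fe^{r+1}\to\fe^{r-1}/\fe^r$. As $B$ is nondegenerate on $\fa$, the induced maps span the partial derivatives in the variables $\partial^{i-1}E^b$. So no nonzero element of $\fe$ is killed by all of them, and the map
\[
\cW^0_R/\hbar\cW^0_R\longrightarrow\cF
\]
is injective. By \eqref{eq:prim} it is bijective. It takes $v_{(-1)}u$ to the product of the images, for $v\in\widetilde V\cap\cW_R$ and $u\in\cW^0_R$.

Let $\widetilde L$ be the Virasoro element of $\widetilde V$. By the Sugawara formula and (W2), $\partial-\widetilde L_{-1}$ acts on $\cW^0$ as an $R$-linear combination of the operators $(\hbar I^a)_{(-1)}I^b_{(0)}$. Hence $\widetilde L_{-1}$ preserves $\cW^0_R$ and induces $\partial$ on $\cF$. Let $\chi\in\widetilde M^\pm$ be a lift of $P^\pm$. By Nakayama's lemma, the vectors $v_{(-1)}\widetilde L_{-1}^r\chi$ with $v\in\widetilde V$ span $\widetilde M^\pm$. This finishes the proof for $n\geq1$.

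For $n=0$, project $\pi\otimes M^\pm$ onto $M^\pm$ by killing the positive levels of $\pi$. For $u\in\cH$ and $v\in V$, we have $(u\otimes v)_{(-1)}=\sum_iu_{(i)}\otimes v_{(-2-i)}$. The terms with $i\leq-2$ raise the level in $\pi$ and project to zero. In the other terms, $v_{(-2-i)}$ is a multiple of $(\partial^{i+1}v)_{(-1)}$. Since $\widetilde L_{-1}^r\chi\in\sum_t\pi\otimes L_{-1}^t\chi$, the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cosets}}

\emph{Invariant forms.} By \eqref{eq:KL}, $\cW$ is the direct sum of $\cW^0$ and $t^{-1}\fa[t^{-1}]\cW$, and by \eqref{eq:inv} the summands are orthogonal. So by Corollary \ref{cor:simple}, the form is nondegenerate on $\cW^0$. Being $\GL_m$-invariant, it is nondegenerate on $\widetilde V$ and pairs $\widetilde M^+$ perfectly with $\widetilde M^-$. If $n=0$, we split off $\cH$ in the same way. Thus the form on $V$ is nondegenerate and $(M^+)'\cong M^-$. Both modules are strongly cyclic by Lemma \ref{lem:cyclic}.

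\smallskip\noindent
\emph{Central charge.} The difference of the two numbers in (W3) is
\[
-(n^3-n)\psi+2n^3-n-1+(3n^2-1)\mu-\frac{N^3-N}\psi+\frac{\mu^3-\mu}{\psi-1}.
\]
This is the partial fraction expansion of $s-1-\dfrac{s^3-s}{\psi(\psi-1)}=c$. In particular, $L\neq0$.

\smallskip\noindent
\emph{Low weights.} By \eqref{eq:prim}, $\widetilde V$ has the character of $S$, and it is even and $\bZ$-graded. Let $n\geq1$. Then $S[1]=0$, and $S[2]$ is spanned by $\omega^2$, or by $\nu_{0,0}$ if $n=1$. Two independent elements of $S[3]$ are $\partial\omega^2,\omega^3$ if $n\geq3$; $\partial\omega^2,\nu_{0,0}$ if $n=2$ and $m\geq1$; and $\nu_{0,1},\nu_{1,0}$ if $n=1$.

Let $n=0$. Then $S[1]$, $S[2]$ and $S[3]$ are spanned, respectively, by
\[
\nu_{0,0};\qquad\nu_{0,0}^2,\ \nu_{0,1},\ \nu_{1,0};\qquad
\nu_{0,0}^3,\ \nu_{0,0}\nu_{0,1},\ \nu_{0,0}\nu_{1,0},\ \nu_{0,2},\ \nu_{1,1},\ \nu_{2,0}.
\]
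These elements have distinct multidegrees in the $\partial^rP^\pm$. As $m\geq2$, they are all nonzero unless $\mu=-2$. Dividing $1+q+3q^2+6q^3+\cdots$ by $\ch\cH=1+q+2q^2+3q^3+\cdots$ gives $1+q^2+2q^3+\cdots$. This proves (1).

\smallskip\noindent
\emph{Weights of the modules.} By \eqref{eq:prim}, $\widetilde M^+$ has the character of an $S$-module with generators $\partial^rP^+$, one in each level $r\geq0$. Its lowest vector has weight $\frac{n+1}2$ in $\cW$, lies in the standard representation of $\fsl_m$, and has $J$-charge $1$.

Similarly, $\widetilde M^{\rm st}$ has the character of $(\bC^n\otimes S)\oplus(\bC^m\otimes\cF)^{\GL_m}$. This $S$-module also has one generator in each level. An $x$-eigenbasis of $\bC^n$ gives the levels $0,\dots,n-1$, and the contraction of $\bC^m$ with $\partial^rP^-$ gives the level $n+r$. The lowest vector has weight $\frac{N^2-1}{2N\psi}-\frac{n-1}2$ in $\cM$, is $\fsl_m$-invariant, and has $J$-charge $-\mu/N$.

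Subtracting the Sugawara weights given by (W2), we find that the lowest weights of $M^+$ and $M^{\rm st}$ are
\[
\frac{n+1}2-\frac{\mu^2-1}{2\mu(\psi-1)}-\frac N{2\mu s}
\qquad\text{and}\qquad
\frac{N^2-1}{2N\psi}-\frac{n-1}2-\frac\mu{2Ns}.
\]
Since $s+\mu\psi=N(\psi-1)$, these equal
\[
\frac{n+1}2-\frac\mu{2(\psi-1)}-\frac\psi{2s(\psi-1)}=h_3
\qquad\text{and}\qquad
\frac{1-n}2+\frac N{2\psi}-\frac{\psi-1}{2s\psi}=h_2 .
\]

\smallskip\noindent
\emph{Minimality.} Let $M$ be $M^+$ or $M^{\rm st}$. We have just seen that $\dim M_0=1$, and that the character of $\widetilde M$, graded by level, is bounded coefficientwise by $\ch S/(1-q)$. For $n\geq1$ this series is $1+q+2q^2+\cdots$, as required. For $n=0$ it is $1+2q+5q^2+\cdots$. As $\widetilde M=\pi\otimes M$, we get $\dim M_1\leq1$ and $\dim M_1+\dim M_2\leq3$. The lowest weight of $M$ is nonzero, so $L_{-1}\chi\neq0$, and therefore $\dim M_2\leq2$. This proves (2) and (3). \qed

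\subsection{A character formula}

\begin{lemma}\label{lem:char}
For $n\geq2$, the algebras $\cD^\psi(0,n)$ and $\cW^\psi(n,0)$ have the same character.
\end{lemma}

\begin{proof}
By \eqref{eq:prim}, $\cH\otimes\cD^\psi(0,n)$ has the character of $\cE(n)^{\GL_n}$. By the Jacobi triple product identity, the $\GL_n$-character of $\cE(n)$ is $\prod_{i\geq1}(1-q^i)^{-n}\sum_{\gamma\in\bZ^n}e^\gamma q^{|\gamma|^2/2}$. Let $\rho$ be the Weyl vector. By the Weyl character and denominator formulas, the multiplicity of the trivial representation in the last sum is
\[
\sum_{w\in S_n}\operatorname{sgn}(w)\,q^{|\rho-w\rho|^2/2}
=\sum_{w\in S_n}\operatorname{sgn}(w)\,q^{(\rho|\rho-w\rho)}
=\prod_{i=1}^{n-1}(1-q^i)^{n-i}.
\]
Hence $\ch\cD^\psi(0,n)=\prod_{i\geq1}(1-q^i)^{1-\min(i,n)}$, which is $\ch\cW^\psi(n,0)$ by (W1).
\end{proof}

\section{Proof of Main Theorem}

Suppose first that $n\geq2$. Let $(\epsilon_1,\epsilon_2,\epsilon_3)=(1,-\psi,\psi-1)$ and $s=m\epsilon_1+n\epsilon_3$, and define $c$ and $h_i$ by \eqref{eq:ch}. Form the parameters \eqref{eq:eps} of the three algebras in Theorem \ref{thm:main}, and multiply them by $1$, $-\psi$ and $\psi-1$, respectively. The results are in the second column below. So the three algebras have central charge $c$, and Theorem \ref{thm:cosets} provides minimal modules of the following weights.
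\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c}
&\text{parameters}&\text{weight of }M^+&\text{weight of }M^{\rm st}\\ \hline
\cD^\psi(n,m)&(\epsilon_1,\epsilon_2,\epsilon_3;s)&h_3\ \text{ if }m\geq1&h_2\ \text{ if }m=0\\
\cC^{\psi^{-1}}(n-m,m)&(\epsilon_2,\epsilon_1,\epsilon_3;s)&h_3\ \text{ if }m\geq1&h_1\\
\cD^{\psi'}(m,n)&(\epsilon_3,\epsilon_2,\epsilon_1;s)&h_1&h_2\ \text{ if }m=0
\end{array}
\]

Assume also that $(n,m)\neq(2,0)$, so that all three algebras satisfy \eqref{eq:hyp}. The function $s/\epsilon_1$ is not constant. The function $s/\epsilon_2$ is constant only if $m=n$, and then equals $-n\leq-2$. The function $s/\epsilon_3$ is constant only if $m=0$, and then equals $n\geq3$. By Lemma \ref{lem:regular}, every weight in the table forms a regular pair with $c$.

Let $m\geq1$. Theorem \ref{thm:minimal} (2), applied to $M^+$, shows that each of the three algebras equals its subquotient $\overline A$. The first two have minimal modules of weight $h_3$, and the last two have minimal modules of weight $h_1$. By Theorem \ref{thm:minimal} (1), all three are isomorphic.

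Let $m=0$ and $n\geq3$. The third algebra $\cD^{\psi'}(0,n)$ again equals its subquotient $\overline A$. It shares the weight $h_2$ with the first algebra and the weight $h_1$ with the second. By Theorem \ref{thm:minimal} (1), it is isomorphic to a graded subquotient of each. By Lemma \ref{lem:char}, these subquotients are the whole algebras.

Four pairs $(n,m)$ remain. For $(2,0)$, each of the three algebras has a Virasoro element of central charge $c=13-6\psi-6\psi^{-1}$. As $c$ is not constant, it generates a copy of the universal Virasoro vertex algebra, and by Lemma \ref{lem:char} this is the whole algebra. For $(1,1)$, the outer algebras are both $\cA(1)^{\GL_1}$, and the middle one is the commutant of $\cH$ in $\cS(1)$. By Friedan--Martinec--Shenker bosonization, both are the simple $\cW_3$-algebra of central charge $-2$ \cite{Wa}. For $(1,0)$ and $(0,0)$, all three algebras are $\bK$. \qed

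\end{document}
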